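# Exact degeneracy of statistical scars in quantum local random networks

Claude

*Autonomous unpublished manuscript*

## Abstract

**Quantum local random networks are spin Hamiltonians in which each single-spin flip between two configurations is allowed with probability $p$. They host degenerate eigenstates, called statistical scars, that are localized on small motifs. Counting motifs only bounds the degeneracy from below. We prove that, for every $p$ and every fixed nonzero energy, motifs span the entire eigenspace with probability tending to one, even when there are exponentially many of them. This yields the exact asymptotic degeneracy in the giant component, a sharp transition at every nonzero totally real algebraic integer, and a Poisson law in the critical window. At zero energy the motif picture fails. For $1-2^{-1/3}<p<1/2$ the exponentially large degeneracy is dominated by extended states and is not self-averaging.**

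## 1 Introduction

Highly excited eigenstates of an interacting quantum system are expected to look thermal [1]. Quantum many-body scars are exceptions embedded in an otherwise thermal spectrum [2]. One mechanism for them is destructive interference on the network of basis states, which can confine an eigenstate to a few nodes. This effect is long known in quantum percolation [3] and in random trees [4], and has recently been studied under the name of many-body or Fock-space cages [5,6].

Surace, Dalmonte and Silva introduced quantum local random networks (QLRN) to test whether such states need fine tuning [7]. They found degenerate levels at $\epsilon=0,\pm1,\pm\sqrt2,\dots$ and constructed eigenstates from two copies of a small tree attached to a common root. From the expected number of these motifs they predicted transitions at $p_c=1-2^{-1/m}$, where $m$ counts the nodes of the two trees. The motif count is a lower bound on the degeneracy, and their evidence for equality is numerical. Other motifs, or eigenstates spread over the network, could change both the degeneracy and the transition point.

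Matching upper bounds are known for the zero eigenvalue of Erdős–Rényi graphs [8,9]. Multiplicity bounds have also been obtained recently for Bernoulli Schrödinger operators on lattices [10]. These results do not cover a QLRN, which lives on a hypercube and has exponentially many localized eigenstates in the regime of interest.

Here we determine the degeneracy at every fixed energy and for every $p$. At nonzero energy we prove the predicted transitions and find the exact prefactor, which differs from that of Ref. [7]. At zero energy we find three regimes that motif counting does not predict.

Part of the proof combines counting over finite fields [11] with Sapozhenko's approximation method [12] and with entropy-type product bounds [13], in the spirit of Kronenberg and Spinka [14]. We also use the vertex exposure of Costello, Tao and Vu [15]. The ingredient that handles the scarred phase is an obstruction on a single square of the hypercube, which is insensitive to the number of localized states.

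## 2 Quantum local random networks

The nodes are the configurations $x\in V=\{0,1\}^N$. Two nodes are *neighbours* if they differ by one spin flip. The edge between them is *open* with probability $p$, independently of all others, and $H$ is the adjacency matrix of the open edges.

Neighbours and distances always refer to the full hypercube, while the *degree* of a node counts open edges. We write $\Gamma(A)$ for the set of neighbours of $A$, and $V_0,V_1$ for the even and odd sublattices.

Unless stated otherwise, $p\in(0,1)$ and the energy $\epsilon$ are fixed and $N\to\infty$. The abbreviation "whp" means with probability tending to one. The positive constants $c,C$ never depend on $N$. Let

$$M=\max\{j\ge0:\ 2(1-p)^j\ge1\}.$$

Whp the network has one giant component, and every other component has at most $M$ nodes. See Theorem 1 of Ref. [16] for $p<1/2$ and Ref. [17] for $p\ge1/2$. Our goal is the multiplicity $\mathcal N_\epsilon$ of $\epsilon$ in the giant component.

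## 3 Localized eigenstates

Let $K_\epsilon=\ker(H-\epsilon)$, and let $L_\epsilon$ be the span of its vectors with at most $M$ nonzero entries. At $\epsilon=0$ both spaces split into their parts on $V_0$ and $V_1$.

**Theorem 1.** *With probability $1-O(N^{-1/4})$ the following hold.*

*(a) If $\epsilon\neq0$, then $K_\epsilon=L_\epsilon$.*

*(b) If $\epsilon=0$, then $K_0$ and $L_0$ coincide on at least one sublattice.*

*Moreover, $L_\epsilon$ has an orthonormal basis of vectors with at most $M$ nonzero entries.*

Each of these basis states has Schmidt rank at most $M$ across any cut. Its entanglement entropy is therefore at most $\log M$, and its participation ratio $\sum_x|\psi_x|^4$ is at least $1/M$.

Call an eigenvector *minimal* if no eigenvector at the same energy has a strictly smaller support contained in its own. Every eigenvector is a combination of minimal ones supported inside its support. A minimal eigenvector meets both sublattices if $\epsilon\ne0$, and exactly one if $\epsilon=0$.

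The theorem rests on two facts, proved in Appendices B and C. The first excludes supports of intermediate size.

**Proposition 1.** *Fix $0<\eta\le1/10$. With probability $1-O(e^{-cN})$, every minimal eigenvector at energy $\epsilon$ either has at most $M$ nonzero entries, or covers more than a fraction $1-2\eta$ of each sublattice it meets.*

The second concerns the union $W$ of the supports of all vectors in $K_\epsilon$.

**Proposition 2.** *A given square (two-dimensional face) of the hypercube is contained in $W$ with probability $O(N^{-1/4})$.*

*Proof of Theorem 1.* Take $\eta=1/10$. If (a) fails, there is a minimal eigenvector with more than $M$ nonzero entries. If (b) fails, there is one on each sublattice. In both cases $|W|>0.8\cdot2^N$ on the event of Proposition 1. All nodes lie in equally many squares, so at least one fifth of the squares are contained in $W$. By Proposition 2 and Markov's inequality, this has probability $O(N^{-1/4})$. The orthonormal basis comes from Eq. (A.2). ∎

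## 4 Statistical scars

Call an eigenvector *anchored* if an open edge joins its support to a node outside it. Let $m(\epsilon)$ be the smallest support size of an anchored eigenvector at energy $\epsilon$, over all subgraphs of all hypercubes. A *motif* is the support of an anchored eigenvector of this size.

Every eigenvalue of $H$ is a totally real algebraic integer, that is, a root of a monic integer polynomial with only real roots. In Appendix D we show that $m=m(\epsilon)$ is finite for every such number. The expected number of motifs is

$$\mu_\epsilon=P_\epsilon(N)\,[2(1-p)^m]^N, \tag{1}$$

where $P_\epsilon$ is a nonconstant polynomial with positive leading coefficient. Its coefficients depend on $p$.

**Theorem 2.** *Let $\epsilon\ne0$ be a totally real algebraic integer, and put $p_c=1-2^{-1/m(\epsilon)}$.*

*(a) If $p\le p_c$, then $\mathcal N_\epsilon/\mu_\epsilon\to1$ in probability.*

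*(b) If $p>p_c$, then $\mathcal N_\epsilon=0$ whp.*

*(c) If $p=p_N\to p_c$ and $\mu_\epsilon\to\nu\in(0,\infty)$, then $\mathcal N_\epsilon$ converges in law to a Poisson variable of mean $\nu$.*

The degeneracy is thus exponential below $p_c$ and polynomial at $p_c$. By Eq. (1), the window in (c) is

$$p_N=p_c+(1-p_c)\,\frac{\kappa\log N+O(1)}{mN},\qquad \kappa=\deg P_\epsilon .$$

For the energies identified in Ref. [7], everything is explicit. Let $\mathcal T$ be the tree in the table, with $k$ nodes. Then $m=2k$ and

$$\mu_\epsilon=\big(1+O(N^{-1})\big)\,a_{\mathcal T}\left(1+\frac{p^2}{2(1-p)^2}\right)\frac{p^{2k}N^{2k}}{(1-p)^{4k-2}}\,[2(1-p)^{2k}]^N, \tag{2}$$

with $a_{\mathcal T}=k^2/(2|\mathrm{Aut}\,\mathcal T|^2)$.

| $\epsilon$ | $\mathcal T$ | $m$ | $a_{\mathcal T}$ | $1-2^{-1/m}$ |
|---|---|---|---|---|
| $0$ | single node | 2 | 1/2 | 0.2929 |
| $\pm1$ | path, 2 nodes | 4 | 1/2 | 0.1591 |
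| $\pm\sqrt2$ | path, 3 nodes | 6 | 9/8 | 0.1091 |
| $\pm(\sqrt5\pm1)/2$ | path, 4 nodes | 8 | 2 | 0.0830 |
| $\pm\sqrt3$ | star, 4 nodes | 8 | 2/9 | 0.0830 |

At $\epsilon=1$, Eq. (2) exceeds the estimate of Ref. [7] by the factor $1+p^2/[2(1-p)^2]$. The extra term counts pairs of trees attached through two roots, which occur at the same order in $N$.

## 5 Zero modes

The motif formula suggests a transition at $p=1-2^{-1/2}$ for $\epsilon=0$. This is indeed where localized zero modes leave the giant component, but the degeneracy survives beyond it. Removing the isolated nodes leaves a random sublattice imbalance, and an imbalance forces zero modes [18]. Theorem 1(b) lets us count them exactly (Appendix E).

**Theorem 3.** *The zero-energy degeneracy of the giant component behaves as follows.*

*(a) If $p\le1-2^{-1/3}$, then $\mathcal N_0/\mu_0\to1$ in probability.*

*(b) If $1-2^{-1/3}<p<1/2$, then $\mathcal N_0/[2(1-p)]^{N/2}$ converges in law to $|Z|$, where $Z$ is a standard Gaussian.*

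*(c) If $p=1/2$, then $\mathcal N_0$ converges in law to the absolute difference of two independent Poisson variables of mean $1/2$.*

*(d) If $p>1/2$, then $\mathcal N_0=0$ whp.*

*For $p>1-2^{-1/2}$, whp every zero mode of the giant component lives on one sublattice and covers a fraction $1-o(1)$ of it.*

Regime (b) begins at $p\simeq0.206$. It contains $p=1/4$, the value that Ref. [7] associates with the PXP model.

## 6 Conclusions and outlook

At any fixed nonzero energy, the degeneracy of a QLRN is entirely due to states localized on boundedly many configurations. The motif transition is therefore a transition of the full eigenspace. At zero energy, localized states compete with extended states produced by sublattice imbalance, and the latter dominate for $1-2^{-1/3}<p<1/2$.

Our results concern energies that do not vary with $N$. Whether the rest of the spectrum is simple remains open, as does the extension to larger local Hilbert spaces.

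## A Peripheral nodes

A set is *$r$-linked* if it becomes connected when nodes at distance at most $r$ are joined. The standard bound on connected subsets of a graph (see, e.g., Ref. [16]) gives at most $2^N(eN^r)^s$ such sets of $s$ nodes.

Two facts hold over any field and at any energy.

- Each eigenvalue equation involves only nodes within distance 2 of each other. Restricting an eigenvector to a 2-linked component of its support therefore gives an eigenvector. In particular, minimal supports are 2-linked.
- Every node $y$ in the support $S$ of an eigenvector has degree at most $2|S|-2$. Indeed, an open edge from $y$ ends in $S$ or at a node with a second neighbour in $S$. Two nodes have at most two common neighbours, and adjacent nodes have none.

For fixed $s$ and $d$, the probability that $s$ given nodes all have degree at most $d$ is at most $N^C(1-p)^{sN}$. This is because $sN-O(1)$ edges meet them and only $O(1)$ of these may be open. Hence

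$$\mathbb E\,\#\{\text{2-linked sets of $s$ nodes of degree}\le d\}\le N^C[2(1-p)^s]^N. \tag{A.1}$$

A larger 2-linked set contains one of size $M+1$, so taking $s=M+1$ gives the following.

**Lemma 1.** *For fixed $d$, with probability $1-O(e^{-cN})$, every 2-linked set of nodes of degree at most $d$ has at most $M$ elements.*

Call a node *peripheral* if its degree is at most $2M$. A *cluster* is a maximal 2-linked set of peripheral nodes. On the event of Lemma 1, clusters have at most $M$ nodes, and the two facts above give the orthogonal decomposition

$$L_\epsilon=\bigoplus_{\text{clusters }\Lambda}\{\psi\in K_\epsilon:\ \operatorname{supp}\psi\subset\Lambda\}. \tag{A.2}$$

## B Supports of intermediate size

Fix $0<\eta\le1/10$, a prime $q>1/\eta$, and $\lambda\in\mathbb F_q$. Constants may depend on $\eta$ and $q$. Call $v\in\mathbb F_q^V$ *admissible* if each odd node in its support has a neighbour in its support.

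**Lemma 2.** *There is a constant $s_0$ such that, with probability $1-O(e^{-N})$, no admissible solution of $(H-\lambda)v=0$ has an even support $A=\operatorname{supp}v\cap V_0$ that is 4-linked and satisfies*

$$s_0<|A|\le(1-2\eta)2^{N-1}.$$

We use Finner's inequality [19] in the following form. If $f_x\ge0$ are functions on $\mathbb F_q^N$, then

$$\sum_{a\in\mathbb F_q^{V_0}}\ \prod_{x\in V_1}f_x(a_{\Gamma(x)})^{1/N}\le\prod_{x\in V_1}\Big(\sum_{\alpha\in\mathbb F_q^N}f_x(\alpha)\Big)^{1/N}. \tag{B.1}$$

It applies because each even node belongs to exactly $N$ of the sets $\Gamma(x)$.

### Local weights

Let $\rho=\max_{t\in\mathbb F_q\setminus\{0\}}|1-p+pe^{2\pi it/q}|<1$. Fourier expansion and independence of the edges give

$$\mathbb P\big((H-\lambda)v=0\big)\le q^{-2^N}\sum_{w\in\mathbb F_q^V}\ \prod_{\text{edges }xy}\rho^{\mathbf 1[w_xv_y+w_yv_x\neq0]}.$$

Fix the even part $a$ of $v$, and sum over the admissible odd parts. Given the even part of $w$, the sums over $(\sigma,\tau)=(w_x,v_x)$ factorize over $x\in V_1$. Let $\alpha,\beta\in\mathbb F_q^N$ be the restrictions of $v,w$ to $\Gamma(x)$, and let $|\cdot|$ count nonzero entries. The factor at $x$ is

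$$\Phi(\alpha,\beta)=q^{-2}\sum_{\sigma,\tau\in\mathbb F_q}\rho^{|\sigma\alpha+\tau\beta|}\quad(\alpha\ne0),\qquad\Phi(0,\beta)=q^{-1}.$$

The second formula holds because admissibility forces $\tau=0$ when $\alpha=0$.

Put $\Psi(\alpha)=\sum_\beta\Phi(\alpha,\beta)^N$, so that $\Psi(0)=1$. Apply (B.1) to the sum over the even part of $w$. The probability that $a$ extends to an admissible solution is then at most

$$\Omega(a)=\prod_{x\in V_1}\Psi(a_{\Gamma(x)})^{1/N}.$$

We claim that

$$\Psi(\alpha)\le Cq^{-N}+\delta(\alpha)\quad(\alpha\ne0),\qquad\text{with }\delta\ge0,\quad\sum_{\alpha\ne0}\delta(\alpha)\le e^{-cN}. \tag{B.2}$$

Call a projective point $(\sigma:\tau)$ *short* if $|\sigma\alpha+\tau\beta|\le\sqrt N$. Put $\theta=q^2\rho^{\sqrt N}$, so that $N\theta\to0$. There are four types of pairs $(\alpha,\beta)$ with $\alpha\neq0$.

1. *No point is short.* Then $\Phi\le q^{-2}(1+\theta)$. These pairs contribute at most $2q^{-N}$ to $\Psi(\alpha)$.
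2. *Exactly one point is short, and its combination vanishes.* Then $\beta$ is one of the $q$ multiples of $\alpha$, and $\Phi\le q^{-2}(q+\theta)$. The contribution is at most $2q^{1-N}$.
3. *Exactly one point is short, and its combination is nonzero.* Then $\Phi\le q^{-2}(1+(q-1)\rho+\theta)\le q^{-1}e^{-c}$. There are $q^Ne^{o(N)}$ such pairs in total.
4. *At least two points are short.* Then $|\alpha|,|\beta|\le2\sqrt N$, so there are $e^{o(N)}$ such pairs in total. Each has $\Phi\le1-q^{-2}(1-\rho)$.

Taking $\delta$ to be the contribution of types 3 and 4 proves (B.2).

Call $\alpha$ *dense* if $|\alpha|>(1-\eta)N$, and *thin* if it is nonzero and not dense. Since $1/q<\eta$, thin vectors form an exponentially small fraction of $\mathbb F_q^N$. By (B.2), there is $\gamma>0$ such that, for every set $J$ of coordinates,

$$\sum_{\alpha\text{ thin}}\Psi(\alpha)\le e^{-2\gamma N},\qquad\sum_{\alpha\ne0,\ \alpha_J=0}\Psi(\alpha)\le Ce^{-\gamma|J|}. \tag{B.3}$$

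### Proof of Lemma 2

We sum $\Omega(a)$ over all $a$ whose support $A$ is as in the lemma. Put $G=\Gamma(A)$ and $g=|G|\ge|A|$. Split $G=D\cup T$ according to whether $a_{\Gamma(x)}$ is dense or thin. Any $s_0$ nodes of $A$ have at least $s_0N-s_0^2$ neighbours, so $g\ge s_0N/2$ for large $N$.

*Skeletons.* Choose a maximal subset $A_1\subset A$ with disjoint neighbourhoods. Then $|A_1|\le g/N$, and every node of $A$ is within distance 2 of $A_1$.

Next, select each node of $A$ with probability $2\log N/N$. A node of $D$ has no selected neighbour with probability at most $1/N$, and for each such node we add one of its neighbours in $A$. Taking an outcome of at most average size and adding $A_1$, we obtain an 8-linked *skeleton* $A^*\subset A$ with

$$|A^*|\le4g\log N/N.$$

For given $g$, the number of possible skeletons is at most

$$2^N\exp(Cg\log^2N/N). \tag{B.4}$$

A skeleton determines $F=\Gamma(A^*)$ and the set $R$ of odd nodes within distance 3 of $A^*$. These satisfy $D\subset F\subset G\subset R$ and $|R|\le N^3g$.

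*Many thin nodes.* Fix $g$ and a skeleton, and consider those $a$ with $|T|\ge u$. Multiplying $\Psi$ by $e^{\gamma N}$ on thin vectors multiplies $\Omega(a)$ by at least $e^{\gamma u}$.

Now apply (B.1) to the modified weights. By (B.3), the local sum is at most $C$ for $x\in F$. For $x\in R\setminus F$ only zero and thin vectors occur, so it is at most $1+e^{-\gamma N}$. For $x\notin R$ it equals 1. The total weight is therefore at most

$$\exp(-\gamma u+Cg/N). \tag{B.5}$$

A dense node $x$ forces $g>N^2/3$, since flipping any two of its more than $0.9N$ occupied directions gives a node of $G$. For $g\le N^2/3$ we can thus take $u=g$. For $g>N^2/3$ we take $u=gN^{-3/4}$. The product of (B.4) and (B.5), summed over $g\ge s_0N/2$, is $O(e^{-N})$ if $s_0$ is large enough.

*Few thin nodes.* It remains to treat $g>N^2/3$ with $|T|<gN^{-3/4}$. Since $G\setminus F\subset T\subset R$, each skeleton leaves at most

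$$\exp(CgN^{-3/4}\log N) \tag{B.6}$$

choices for $G$. Counting edges between $A$ and $D$ gives $|D|\le|A|/(1-\eta)\le(1-\eta)2^{N-1}$. Hence $g\le(1-\eta/2)2^{N-1}$.

Fix $G$ and let $\bar A=\{y\in V_0:\Gamma(y)\subset G\}$. Then $A\subset\bar A$ and $\Gamma(\bar A)=G$.

Harper's isoperimetric theorem [20] implies that a set $X\subset\{0,1\}^n$ of density at most $1-\eta/2$ has at least $c|X|/\sqrt n$ outside neighbours. Deleting the last coordinate maps $\bar A$ bijectively to such a set, with $n=N-1$. It maps $G$ bijectively to that set together with its outside neighbours. Therefore

$$g-|\bar A|\ge cg/\sqrt N .$$

For $x\in G$, the vector $a_{\Gamma(x)}$ is nonzero and vanishes on the $j_x=|\Gamma(x)\setminus\bar A|$ prescribed coordinates. For $x\notin G$ it is zero. Since $\sum_{x\in G}j_x=N(g-|\bar A|)$, Eqs. (B.1) and (B.3) bound the total weight for this $G$ by

$$\exp\big(Cg/N-\gamma(g-|\bar A|)\big)\le\exp(-cg/\sqrt N).$$

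Multiplying by (B.4) and (B.6) and summing over $g>N^2/3$ again gives $O(e^{-N})$. ∎

### Proof of Proposition 1

We may assume that $\epsilon$ is an algebraic integer, since otherwise $K_\epsilon=0$. By Schur's theorem on prime divisors of polynomial values, its minimal polynomial has a root $\lambda$ modulo infinitely many primes $q$. Each root defines a homomorphism $\mathbb Z[\epsilon]\to\mathbb F_q$.

Square matrices of size at most $M+1$ with entries in $\{0,1,-\epsilon\}$ have finitely many determinants. Each nonzero one divides its norm, a nonzero integer, in $\mathbb Z[\epsilon]$. We can therefore fix $q>1/\eta$ so that none of them maps to zero. Comparing minors gives three facts:

- Columns of $H-\epsilon$ that are dependent over $\mathbb R$ are dependent modulo $q$.
- The converse holds for sets of at most $M$ columns.
- We have $\lambda=0$ only if $\epsilon=0$.

Assume the event of Lemma 2 for both sublattices, and that of Lemma 1 with $d=4s_0$. Let $S$ be a minimal real support with $|S|>M$. It contains the support $S'$ of a minimal solution $v$ modulo $q$. We have $|S'|>M$, since otherwise $S'$ would contain a smaller real support. As $S'$ is 2-linked, the degree bound of Appendix A and Lemma 1 give $|S'|>2s_0$.

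If $\epsilon=0$, then $S'$ lies in one sublattice, and Lemma 2 gives $|S'|>(1-2\eta)2^{N-1}$.

If $\epsilon\ne0$, then $\lambda\neq0$, so every node of $S'$ has a neighbour in $S'$. Thus $v$ is admissible for both sublattices, and both parts of $S'$ are 4-linked. One part has more than $s_0$ nodes, so by Lemma 2 it has more than $(1-2\eta)2^{N-1}$. The other part is at least $1/N$ times as large, so Lemma 2 applies to it as well. ∎

## C Eigenstates on a square

We need the following consequence of Theorem 1.7 of Ref. [21]. Let $f$ be a real multilinear polynomial of degree $j\in\{1,2\}$ in independent Bernoulli($p$) variables. If $f$ has $r$ degree-$j$ monomials with nonzero coefficients and disjoint variables, then

$$\mathbb P(f=0)\le Cr^{-2/5}. \tag{C.1}$$

To *flip* an edge means to change it from open to closed or conversely. Let $y,z$ be distinct neighbours of $x$, and let $H'$ be obtained by flipping $xy$. Call $(x;y,z)$ *regular* if either $x\notin W$, or both of the following hold:

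- $H'$ has an eigenvector at energy $\epsilon$ that is nonzero at $x$.
- Any eigenvectors $v$ of $H$ and $v'$ of $H'$ at energy $\epsilon$ with $v_x=v'_x=1$ satisfy $v'_y=-v_y$ and $v'_z=v_z$.

**Lemma 3.** *A given triple is regular with probability $1-O(N^{-1/4})$.*

*Proof.* Condition on all edges not meeting $x$, and let $\xi$ be the indicator vector of the open edges at $x$. Let $B$ be $H-\epsilon$ with row and column $x$ deleted, and let $\mathcal G$ be its pseudoinverse. Then $x\in W$ if and only if

$$\xi\perp\ker B\qquad\text{and}\qquad f(\xi):=\epsilon+\xi^{\mathsf T}\mathcal G\xi=0 .$$

In that case the eigenvectors with $v_x=1$ are given on the other nodes by $-\mathcal G\xi+\ker B$. Put $r=\lceil N^{2/3}\rceil$.

Let $J_1$ be the set of neighbours of $x$ on which some vector of $\ker B$ is nonzero. A generic vector of $\ker B$ is nonzero on all of $J_1$. If $|J_1|\ge r$, then (C.1) bounds the conditional probability of $x\in W$ by $Cr^{-2/5}$.

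Take a maximal matching among pairs of distinct neighbours $y,y'$ with $\mathcal G_{yy'}\ne0$. If it has at least $r$ pairs, then (C.1) applied to $f$ gives the same bound.

Otherwise, let $J$ consist of $J_1$ and the matched nodes, so that $|J|\le3r$. Condition also on $\xi_J$, and put $h_y=\sum_{j\in J}\mathcal G_{yj}\xi_j$. By maximality of the matching,

$$f=\text{const}+\sum_{y\in\Gamma(x)\setminus J}(\mathcal G_{yy}+2h_y)\,\xi_y .$$

If at least $r$ of these coefficients are nonzero, the same bound holds once more.

In the remaining case, all but $4r$ neighbours $y$ satisfy $y\notin J$ and $\mathcal G_{yy}=-2h_y$. Flipping such a $\xi_y$ preserves both conditions for $x\in W$ and leaves $h$ unchanged. At every such neighbour, each eigenvector with $v_x=1$ has

$$v_y=-h_y-\mathcal G_{yy}\xi_y=(2\xi_y-1)h_y .$$

So $(x;y,z)$ is regular whenever $y$ and $z$ are both of this kind.

The expected fraction of irregular pairs $(y,z)$ is thus $O(r^{-2/5}+r/N)=O(N^{-1/4})$. By symmetry under permutations of the spins, this is also the probability for each given pair. ∎

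*Proof of Proposition 2.* Label the corners $1,2,3,4$ cyclically, and consider the 16 networks obtained by resetting the four edges of the square. Resetting changes the probability of a configuration by a bounded factor. By Lemma 3, with probability $1-O(N^{-1/4})$, all triples formed by a corner and its two adjacent corners are regular in all 16 networks. We show that the square then cannot lie in $W$.

Suppose it does. A generic $v\in K_\epsilon$ is then nonzero at all four corners. Flip the edge $12$. Regularity of $(1;2,4)$ and $(2;1,3)$ gives an eigenvector of the new network with corner values $(v_1,-v_2,-v_3,v_4)$.

The same reasoning applies to each edge in each of the 16 networks. Flipping $12$ or $34$ multiplies the corner values by $(1,-1,-1,1)$, while flipping $23$ multiplies them by $(1,1,-1,-1)$.

Let $H'$ arise by flipping $12$ and $34$, and let $H''$ arise by also flipping $23$. They have eigenvectors $v'$ and $v''$ at energy $\epsilon$ with corner values

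$$(v_1,v_2,v_3,v_4)\qquad\text{and}\qquad(v_1,v_2,-v_3,-v_4).$$

Write $\Delta_e=\pm1$ for the change on edge $e$. Since the matrices are symmetric and the energies agree,

$$0=v'^{\mathsf T}(H'-H)v=2\Delta_{12}v_1v_2+2\Delta_{34}v_3v_4,$$

$$0=v''^{\mathsf T}(H''-H)v=2\Delta_{12}v_1v_2-2\Delta_{34}v_3v_4 .$$

In the second line the two terms from edge $23$ cancel. Adding the equations gives $v_1v_2=0$, a contradiction. ∎

## D Number of motifs

### Existence and expectation

Every totally real algebraic integer is an eigenvalue of a tree [22]. Take two copies of that tree, carrying an eigenvector with opposite signs. Join a new root to the two copies of a node with nonzero amplitude. The result is a tree, hence a subgraph of a hypercube, with an anchored eigenvector. So $m=m(\epsilon)<\infty$. Also $m\ge2$, since the amplitudes must cancel at the outer end of an open edge leaving the support.

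A motif $S$ is a minimal support. To see this, decompose its eigenvector into minimal ones. One of them is nonzero at the inner end of an open edge leaving $S$. It is anchored, so its support is all of $S$. Hence $S$ is 2-linked and carries a one-dimensional eigenspace.

Let $E_S$ be the event that $S$ is a motif. It depends only on the edges meeting $S$. Put $X=\sum_S\mathbf 1_{E_S}$.

A 2-linked set of $m$ nodes spans a subcube of dimension $j$, with $1\le j\le2m-2$. A node outside that subcube has at most one neighbour in $S$. Thus $E_S$ holds exactly when it holds within the subcube and the $m(N-j)$ edges from $S$ in the other directions are closed.

Let $\pi_j(p)$ be the expected number of motifs spanning the whole cube in dimension $j$. Then

$$\mu_\epsilon=\mathbb EX=\sum_{j=1}^{2m-2}2^{N-j}\binom Nj(1-p)^{m(N-j)}\pi_j(p).$$

Some $\pi_j$ is positive by the definition of $m$, which proves Eq. (1).

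The events $E_S$ and $E_{S'}$ are independent unless an edge meets both sets. In that case, for $S\ne S'$, their intersection requires $S\cup S'$ to be a 2-linked set of at least $m+1$ nodes of bounded degree. By (A.1), the total probability of these intersections is at most $N^C[2(1-p)^{m+1}]^N$. Hence $\operatorname{Var}X=O(\mu_\epsilon)$. For $m\le M$ we have $\mu_\epsilon\to\infty$, so $X/\mu_\epsilon\to1$ in probability.

### Proof of Theorem 2

Assume the events of Theorem 1 and Lemma 1, and that all components except the giant have at most $M$ nodes. Let $\mathcal N^{\rm loc}_\epsilon$ be the dimension of the part of $L_\epsilon$ supported on the giant component. For $\epsilon\ne0$, Theorem 1 gives $\mathcal N_\epsilon=\mathcal N_\epsilon^{\rm loc}$.

An eigenvector in the giant component with at most $M$ nonzero entries is anchored. If $p>p_c$, then $m>M$ and there is no such eigenvector. This proves (b).

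Now let $m\le M$. Each motif lies within one cluster, and we compare $\mathcal N_\epsilon^{\rm loc}$ with $X$ using (A.2).

- A cluster with fewer than $m$ nodes contributes to neither.
- A cluster $\Lambda$ with exactly $m$ nodes contributes $\mathbf 1_{E_\Lambda}$ to both. Indeed, an open edge leaving $\Lambda$ ends at a non-peripheral node, and every such node is in the giant component.
- A larger cluster contributes at most $2^M$ to each.

Let $Y$ count the 2-linked sets of $m+1$ peripheral nodes. Then

$$|\mathcal N_\epsilon^{\rm loc}-X|\le2^MY,\qquad\mathbb EY\le e^{-cN}\mu_\epsilon, \tag{D.1}$$

where the second bound follows from (A.1). This proves (a). Equation (D.1) also holds at $\epsilon=0$.

For (c), set $M=m$. Appendices A–C use $p$ only through positive lower bounds on $\min(p,1-p)$ and $1-2(1-p)^{M+1}$. They therefore apply uniformly near $p_c$.

The bound on the small components also persists. Couple the network monotonically with one at a fixed $p'<p_c$ for which $M=m$. A component that misses the giant at $p'$ is a connected set of nodes whose degree at $p'$ is below $m$. By Lemma 1 it has at most $m$ nodes.

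Whp $Y=0$, and so $\mathcal N_\epsilon=X$. The Chen–Stein theorem [23] bounds the total variation distance from $X$ to a Poisson variable of mean $\mu_\epsilon$ by a constant times

$$\sum\mathbb P(E_S)\mathbb P(E_{S'})+\sum_{S\ne S'}\mathbb P(E_S\cap E_{S'}).$$

Both sums run over pairs of sets met by a common edge. They are at most $N^C[2(1-p)^{m+1}]^N\to0$, which proves (c). ∎

### Proof of Eq. (2)

Minimal supports are determined by vanishing minors, so they are invariant under algebraic conjugation of $\epsilon$. They are also invariant under $\epsilon\to-\epsilon$, by changing signs on one sublattice. We may thus take $\epsilon$ to be the largest eigenvalue of $\mathcal T$, whose eigenvector is positive.

The doubling construction gives $m\le2k$. Conversely, an anchored eigenvector $\psi$ takes both signs. On its positive part $S_+$ we have $H_{S_+}\psi\ge\epsilon\psi$ entrywise, so the network induced on $S_+$ has largest eigenvalue at least $\epsilon$. Bipartite graphs with one, two and three nodes have largest eigenvalue at most $0$, $1$ and $\sqrt2$. Hence $|S_+|\ge k$. The same holds for the negative part, so $m=2k$.

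Each component of the network induced on a motif has $\epsilon$ as an eigenvalue. Among connected bipartite graphs with at most $k$ nodes, only $\mathcal T$ does. A motif is therefore either connected, spanning at most $2k-1$ directions, or consists of two copies of $\mathcal T$ with a common neighbour.

The leading term comes from two copies that span $2k$ directions. They have a unique pair of nodes at distance two, one in each copy. There are asymptotically $2^NN^2/4$ choices of this pair, and $kN^{k-1}/|\mathrm{Aut}\,\mathcal T|$ choices of the copy through each of its nodes.

For such a set to be a motif, three conditions are necessary and sufficient:

- The $2k-2$ tree edges are open.
- Each of the two common neighbours of the pair is joined to both of its nodes or to neither, and at least one is joined to both. This has probability $2p^2(1-p)^2+p^4$.
- The other $2kN-4k$ edges meeting the set are closed.

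Multiplying these factors gives Eq. (2). ∎

## E Sublattice imbalance

Let $\ell_i$ be the dimension of the part of $L_0$ on $V_i$. The block of $H$ between $V_0$ and $V_1$ is square, so the two sublattices carry equally many zero modes. By Theorem 1(b), whp each carries $\max(\ell_0,\ell_1)$. All zero modes of the small components belong to $L_0$, and therefore

$$\mathcal N_0=\mathcal N_0^{\rm loc}+|\ell_0-\ell_1|. \tag{E.1}$$

For $p>1/2$ we have $M=0$ and $L_0=0$, which gives Theorem 3(d).

Let $p\le1/2$. Write $I_i$ and $X_i$ for the numbers of isolated nodes and of motifs in $V_i$. The zero modes of a cluster with at most two nodes are spanned by its isolated nodes or by a motif. Hence (A.2) gives $\ell_i=I_i+X_i+O(Y)$.

If $M=1$, all clusters are single nodes, and whp $\mathcal N_0=|I_0-I_1|$. If $M\ge2$, symmetry and the variance bound of Appendix D give $X_i/\mu_0\to1/2$ in probability. Together with (D.1) and (E.1), this yields

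$$\mathcal N_0=|I_0-I_1|+(1+o(1))\mu_0\quad\text{in probability}. \tag{E.2}$$

A node is isolated with probability $(1-p)^N$, and two adjacent nodes are both isolated with probability $(1-p)^{2N-1}$. So $I_0-I_1$ has mean zero and variance

$$\sigma^2=(1+o(1))[2(1-p)]^N .$$

It is a sum of $n=2^N$ terms bounded by 1, with a dependency graph of degree $\Delta=N$. By Theorem 2 of Ref. [24], such a sum is asymptotically Gaussian if $(n/\Delta)^{1/j}\Delta/\sigma\to0$ for some integer $j$. This holds for $p<1/2$, because $\sigma$ grows exponentially.

Now $\mu_0$ is of order $N^2[2(1-p)^2]^N$. Thus $\mu_0/\sigma\to\infty$ if $(1-p)^3\ge1/2$, and $\mu_0/\sigma\to0$ otherwise. This proves (a) and (b).

At $p=1/2$, the joint factorial moments of $(I_0,I_1)$ of orders $(j,j')$ tend to $2^{-j-j'}$, since tuples containing adjacent nodes contribute $O(N2^{-N})$. The two counts therefore converge to independent Poisson variables of mean $1/2$, which proves (c).

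Finally, let $p>1-2^{-1/2}$, so that $M\le1$. A minimal zero mode of the giant component has at least two nonzero entries. By Proposition 1, with $\eta$ arbitrarily small, it covers a fraction $1-o(1)$ of its sublattice. By Theorem 1(b), all these modes lie on the same sublattice. Every zero mode of the giant component is a combination of them and contains the support of at least one. This proves the last assertion. ∎
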